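\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title[Halperin--Lax tail for alloy-type models]{Halperin--Lax tail for alloy-type models driven by the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
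We determine the band tail of the integrated density of states $\ell_g$ of $(-\Delta)^{\alpha/2}+gV^\omega$ at weak disorder. Here $V^\omega$ is an alloy-type potential with an arbitrary bounded single-site law. Let $\alpha\in(0,2]$ and $d<2\alpha$, which includes the Laplacian in dimensions $d\le3$, and put $e_g=g^{2\alpha/(2\alpha-d)}$. We construct a renormalized band edge $E_c(g)$, above which $\ell_g$ obeys the free Weyl law. Below it we prove the Halperin--Lax law
\[
\ell_g(E_c-\kappa)=e_g^{d/\alpha}\exp\Big(-(\gamma+o(1))\frac{\kappa^{2-d/\alpha}}{\sigma^2g^2}\Big)
\]
in the whole window $e_g\ll\kappa\ll g$. The number $\sigma^2$ is the single-site variance and $\gamma$ is a sharp Sobolev constant. The rest of the tail is given by a variational formula which joins this law to the Lifschitz tail. The renormalization is carried out on the landscape function and uses no diagrams.
\end{abstract}

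\maketitle

\section{Introduction}

We consider the random Schr\"odinger operator
\begin{equation}\label{eq:H}
H_g=(-\Delta)^{\alpha/2}+gV^\omega,\qquad \alpha\in(0,2],\quad g>0,
\end{equation}
on $L^2(\R^d)$, whose potential is of alloy type:
\begin{equation}\label{eq:V}
V^\omega(x)=\sum_{i\in\Z^d}q_i(\omega)W(x-i).
\end{equation}
The $q_i$ are i.i.d.\ with values in $[0,1]$, mean $m$ and variance $\sigma^2>0$, and their support reaches $0$. The profile $W\ge0$ is bounded, has compact support, and $\int W=1$. No regularity of the law is required, so the binary alloy is allowed. Our object is the integrated density of states (IDS) $\ell_g(E)$ for small $g$. The spectrum begins at $0$, but very few states lie appreciably below the mean potential $mg$. The energies in between form the \emph{band tail}.

Most rigorous work concerns the far end of this tail, $E\searrow0$ at fixed $g$. For lattice models see \cite{BK,GR} and the survey \cite{KM}. In the continuum, Kirsch and Simon \cite{KS} found the Lifschitz exponent for $\alpha=2$. Kaleta and Pietruska-Pa{\l}uba \cite{KP1}, whose paper is our point of departure, found the constant for every $\alpha$. If $p_0=\Q[q=0]>0$, then
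\begin{equation}\label{eq:KP}
\ln\ell_g(E)\sim-\ln(1/p_0)\,|B_E|,\qquad E\searrow0,
\end{equation}
where $B_E$ is the ball in which $(-\Delta)^{\alpha/2}$ has principal Dirichlet eigenvalue $E$. Two-sided bounds for laws without an atom are in \cite{KP2}. The right-hand side of \eqref{eq:KP} does not contain $g$. It describes only the energies $E\ll g$, which carry a vanishing fraction of the tail states.

The part of the tail which carries nearly all of its states should follow a different law. It was predicted for $\alpha=2$ in 1966 by Halperin and Lax \cite{HL} and by Zittartz and Langer \cite{ZL}. At distance $\kappa$ below a shifted band edge, the IDS should behave like $\exp(-c\kappa^{2-d/2}/g^2)$, with $c$ computed from a cubic nonlinear Schr\"odinger equation. Lifschitz's method of optimal fluctuations \cite{LGP} predicts the passage from this law to \eqref{eq:KP}.

The Halperin--Lax law is known when $\alpha=2$ and the potential is replaced by Gaussian white noise. See \cite{FN} for $d=1$, \cite{CZ,Ma} for $d=2$ and \cite{HsL,MZ} for $d=3$. These results take the white noise limit first and the large deviation limit afterwards, so they do not say at which energies the law holds for an alloy. For alloys, Klopp \cite{Kl1,Kl2} and Elgart \cite{El} proved upper bounds on the tail which suffice for localization. Those bounds do not give the constant, and they stop a power of $g$ short of the natural scale at the edge. For $\alpha<2$ there is a further difficulty: the number of divergent terms in the shift of the edge grows without bound as $\alpha\searrow d/2$. Related large deviations for stable self-intersection local times are known for $2d/3<\alpha\le d$ \cite{BCR}. The white noise operator was constructed in the whole range $\alpha>d/2$ only recently \cite{FMM}.

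We prove both predictions for the alloy itself. Let $\cE$ be the quadratic form of $(-\Delta)^{\alpha/2}$, and let $\lambda_1(v)$ be the bottom of the spectrum of $(-\Delta)^{\alpha/2}+v$ on $\R^d$. Put
\begin{align}
I(t)&=\sup_{\theta\ge0}\big(-\theta t-\ln\E\,{\rm e}^{-\theta q}\big),\qquad t\ge0,\label{eq:I}\\
J(x)&=\inf\Big\{\int_{\R^d}I(v(y))\dd y:\ v\ge0\text{ bounded},\ \lambda_1(v)\le x\Big\},\qquad 0<x<m.\label{eq:J}
\end{align}
For $d<2\alpha$ put also
\begin{equation}\label{eq:gamma}
e_g=g^{2\alpha/(2\alpha-d)},\qquad \gamma=\frac12\inf_{f\ne0}\frac{\big(\cE(f)+\|f\|_2^2\big)^2}{\|f\|_4^4}>0 .
\end{equation}
We write $\omega_d$ for the volume of the unit ball.

\begin{theorem}\label{th:main}
Let $\alpha\in(0,2]$ and $d<2\alpha$, and assume {\bf(W)} and {\bf(Q)} of Section \ref{sec:random}. There is a deterministic $E_c=E_c(g)=mg+o(g)$ such that the following holds whenever $g\to0$, $\kappa\to0$ and $\kappa/e_g\to\infty$.
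\begin{itemize}
\item[(1)] Above the edge, $\ell_g(E_c+\kappa)\sim\omega_d(2\pi)^{-d}\kappa^{d/\alpha}$.
\item[(2)] If $\kappa/g\to0$, then
\[
\ell_g(E_c-\kappa)=e_g^{d/\alpha}\exp\Big(-(\gamma+o(1))\frac{\kappa^{2-d/\alpha}}{\sigma^2g^2}\Big).
\]
\item[(3)] More generally, if $\limsup\kappa/g<m$, then
\[
\ell_g(E_c-\kappa)=e_g^{d/\alpha}\exp\Big(-(1+o(1))\,g^{-d/\alpha}J(m-\kappa/g)\Big).
\]
\end{itemize}
\end{theorem}

The same function $J$ governs the tail down to the bottom of the spectrum. This part needs no restriction on $d$ or on $g$.

\begin{theorem}\label{th:deep}
Let $\alpha\in(0,2]$ and $d\ge1$, and assume {\bf(W)} and {\bf(Q)}. For every $\eta\in(0,1/2)$ there is $E_0>0$ such that, for all $g>0$ and $0<E\le E_0$ with $x:=E/g\le(1-2\eta)m$,
\[
-(1+\eta)\,g^{-d/\alpha}J\big((1-\eta)x\big)\le\ln\ell_g(E)\le-(1-\eta)\,g^{-d/\alpha}J\big((1+\eta)x\big).
\]
\end{theorem}

Let us comment on these statements. In (2) the law of $q$ enters the exponent only through its variance, and $W$ only through its integral. The constant is $\gamma=\frac12\int\Phi^4$, where $\Phi$ is the ground state of $(-\Delta)^{\alpha/2}\Phi+\Phi=\Phi^3$ (see \cite{FLS}). For $\alpha=2$ this is the predicted value; for instance $\gamma=8/3$ when $d=1$. When $d=\alpha$, the tail is a pure exponential in $\kappa$.

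Both ends of the window in (2) are the natural ones. At $\kappa\asymp e_g$ the exponent is of order one, and by (1) the tail ends there. At $\kappa\asymp g$ the whole law of $q$ enters through $J$. The function $J$ interpolates between the two classical laws:
\begin{equation}\label{eq:ends}
J(m-y)\sim\frac{\gamma}{\sigma^2}\,y^{2-d/\alpha}\quad(y\searrow0),\qquad J(x)\sim\ln(1/p_0)\,|B_x|\quad(x\searrow0).
\end{equation}
The first relation holds if $d<2\alpha$, and the second if $p_0>0$. Thus, for bounded laws, Theorem \ref{th:deep} contains \eqref{eq:KP}, uniformly in $g$ as $E\to0$ and $E/g\to0$. It also covers laws without an atom.

We do not find the asymptotics inside the critical window $|E-E_c|=O(e_g)$. When $d\ge2\alpha$ we do not treat the energies $E\sim mg$. The edge $E_c$ is produced by a finite recursion and not by a closed formula. Statements (1) and (2) determine it up to $O(e_g)$.

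We now describe the proof. On the length scale $\kappa^{-1/\alpha}$ of a tail state, the potential has amplitude $g\gg\kappa$. The shift $mg-E_c$ can also be much larger than $\kappa$. So the potential cannot simply be replaced by its local averages. We work instead with the landscape function $u_\lambda=(H_g-\lambda)^{-1}1$ on a large torus, and we raise $\lambda$ towards the edge in geometric steps. Suppose that $u_\lambda$ is nearly constant. Then the next landscape function is nearly constant too, with a worse error. This weaker information already bounds its gradient with respect to the $q_i$, and this is where $d<2\alpha$ enters. Since $u_\lambda(x)$ is convex in the $q_i$, it is concentrated near its median. By stationarity the median is the same at all lattice points, so the lost accuracy is recovered. The medians supply all the renormalization constants. A second use of convexity shows that the resulting effective potential is linear in the $q_i$, up to a superexponentially rare error. What remains is a moderate deviation estimate for sums of independent variables.

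The landscape function and its effective potential are due to Filoche and Mayboroda \cite{FM} and to Arnold, David, Filoche, Jerison and Mayboroda \cite{ADFJM}. The landscape law \cite{DFM} estimates the IDS up to constant factors in the energy. The nonlocal ground state transform appears in \cite{FLiS}. Controlling means by symmetry and fluctuations by a derivative in the noise is the principle of \cite{LOTT}. The proof of Theorem \ref{th:deep} is a coarse-graining in the tradition of \cite{DV,BK}, and variational problems of the type \eqref{eq:J} occur for weak Poisson potentials in \cite{MW}.

Section \ref{sec:prel} collects the tools, and Section \ref{sec:ids} reduces the IDS to finite volume. Section \ref{sec:asymp} states the main estimates and derives Theorem \ref{th:main}. These estimates are proved in Sections \ref{sec:edge} and \ref{sec:HL}. Theorem \ref{th:deep} is proved in Section \ref{sec:deep}.

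\section{Preliminaries}\label{sec:prel}

Constants $c,C>0$ may change from line to line. They may depend on $d,\alpha,W$, the law of $q$ and parameters already fixed, but never on $g$ or on the energy. All functions are real.

\subsection{The stable process and its quadratic forms}

Let $T=(-\Delta)^{\alpha/2}$, acting on $\R^d$ or on the torus $\cT_L=\R^d/L\Z^d$ with integer $L$. Let $(Z_t)$ be the isotropic stable process generated by $-T$. For $\alpha<2$ its L\'evy density is $\nu(z)=c_{d,\alpha}|z|^{-d-\alpha}$; on the torus, $\nu$ denotes the periodization. For a weight $U$ bounded above and below by positive constants, and for $f\in H^{\alpha/2}$, put
\[
\cE_U(f)=\begin{cases}\frac12\iint(f(x)-f(y))^2U(x)U(y)\nu(x-y)\dd x\dd y,&\alpha<2,\\[3pt] \int|\nabla f|^2U^2\dd x,&\alpha=2.\end{cases}
\]
Thus $\cE=\cE_1$. A \emph{partition of unity at scale $R$} is a family of smooth functions with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le CR^{-2}$. It satisfies the localization formula
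\begin{equation}\label{eq:IMS}
\Big|\sum_j\cE(\chi_jf)-\cE(f)\Big|\le CR^{-\alpha}\|f\|_2^2 .
\end{equation}
Indeed, for $\alpha<2$ the difference equals $\frac12\iint\sum_j(\chi_j(x)-\chi_j(y))^2f(x)f(y)\nu(x-y)\dd x\dd y$, and Schur's test applies. For $\alpha=2$ it equals $\int\sum_j|\nabla\chi_j|^2f^2$.

By the Rellich--Sobolev theorem, a bounded subset of $H^{\alpha/2}(\R^d)$ whose elements are supported in a fixed ball is precompact in $L^2$. If $d<2\alpha$, it is also precompact in $L^4$. We shall need one regularity estimate.

\begin{lemma}\label{lem:holder}
There are $C,\beta>0$, depending only on $d$ and $\alpha$, with the following property. Let $U:\cT_L\to[1/2,2]$ be measurable and let $f\in H^{\alpha/2}(\cT_L)$ be continuous. Suppose that $\cE_U(f,\varphi)=\int F\varphi$ for all $\varphi\in H^{\alpha/2}(\cT_L)$, with $F$ bounded. Then for all $t>0$
\[
|f(x)-f(y)|\le C\big(|x-y|\,t^{-1/\alpha}\big)^\beta\|f-1\|_\infty+2t\|F\|_\infty .
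\]
\end{lemma}

\begin{proof}
Extend $U$ periodically. Let $p_U$ be the heat kernel of $\cE_U$ on $L^2(\R^d,{\rm d}x)$, and let $p$ be the stable density. With constants depending only on $d$ and $\alpha$,
\[
p_U(t,x,z)\le Cp(Ct,x-z),\qquad |p_U(t,x,z)-p_U(t,y,z)|\le Ct^{-d/\alpha}\big(|x-y|t^{-1/\alpha}\big)^{\beta'} .
\]
For $\alpha=2$ these are the estimates of Aronson and Nash \cite{Ar,Na}. For $\alpha<2$ they follow by scaling from \cite[Theorems 1.1 and 4.14]{CK}. Use the second bound for $|z-x|\le Rt^{1/\alpha}$ and the first elsewhere, and optimize in $R$. This gives
\[
|P_t\varphi(x)-P_t\varphi(y)|\le C(|x-y|t^{-1/\alpha})^\beta\|\varphi\|_\infty
\]
for the corresponding Markov semigroup, and hence for its projection to the torus. Finally, $f-1=P_t(f-1)+\int_0^tP_rF\dd r$.
\end{proof}

\subsection{The random potential and convex concentration}\label{sec:random}

Our assumptions are the following.
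\begin{itemize}
\item[\bf(W)] $W\ge0$ is bounded, has compact support, and $\int W=1$.
\item[\bf(Q)] The $q_i$ are i.i.d., nondegenerate and take values in $[0,1]$, and $\Q[q\le t]>0$ for all $t>0$.
\end{itemize}
Here $\Q$ is the underlying probability and $\E$ is its expectation. The normalizations of $\int W$ and of the upper bound on $q$ can be absorbed in $g$. Write $W_i=W(\cdot-i)$. Since the supports have bounded overlap,
\begin{equation}\label{eq:bessel}
\Big\|\sum_ia_iW_i\Big\|_2^2\le C\sum_ia_i^2,\qquad\sum_i\Big(\int W_i\varphi\Big)^2\le C\|\varphi\|_2^2 .
\end{equation}

We use Talagrand's inequality \cite{Ta}, \cite[Theorem 7.12]{BLM}. It says that a convex $a$-Lipschitz function of independent $[0,1]$-valued variables deviates from its median by more than $t$ with probability at most $4\exp(-t^2/(4a^2))$. The following local form of it is standard.

\begin{lemma}\label{lem:tal}
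Let $F:\R^N\to(-\infty,\infty]$ be convex, and let $\Omega\subset[0,1]^N$ have probability at least $3/4$. Suppose that $F$ is finite and differentiable at every point of $\Omega$, with $|\nabla F|\le a$ there. Then, for every median $M$ of $F(q)$,
\[
\Q\big[q\in\Omega,\ |F(q)-M|>t\big]\le C\exp(-ct^2/a^2),\qquad t>0,
\]
with absolute constants.
\end{lemma}

\begin{proof}
Let $\widetilde F$ be the supremum of the tangent planes of $F$ at the points of $\Omega$. It is convex and $a$-Lipschitz, and it equals $F$ on $\Omega$. Both $\{\widetilde F\ge M\}$ and $\{\widetilde F\le M\}$ have probability at least $1/4$. Hence $M$ is within $Ca$ of a median of $\widetilde F$. Now apply Talagrand's inequality to $\widetilde F$.
\end{proof}

\section{The density of states in finite volume}\label{sec:ids}

For a cube $\Lambda$, let $N_\Lambda(E)$ be the number of eigenvalues not exceeding $E$ of the form of $H_g$ restricted to functions vanishing outside $\Lambda$. The IDS is the right-continuous function given at its continuity points by
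\[
\ell_g(E)=\lim_{\Lambda\nearrow\R^d}|\Lambda|^{-1}\E N_\Lambda(E);
\]
see \cite[Section 3]{KP1}. On the torus we consider
\[
H^L=T+g\sum_{i\in\Z^d/L\Z^d}q_iW_i ,
\]
and we denote its eigenvalue counting function by $N^L(E)$.

\begin{proposition}\label{prop:fv}
Fix $\vartheta\in(0,1/10]$ and let $D=(0,\lfloor(1-\vartheta)L\rfloor)^d$. For large $L$ and $s=C_\vartheta L^{-\alpha}$, and for all $g>0$ and $E\in\R$,
\begin{equation}\label{eq:fv}
L^{-d}\,\E N_D(E-s)\le\ell_g(E)\le\big((1-3\vartheta)L\big)^{-d}\,\E N_D(E+s).
\end{equation}
Moreover, $H_g$ and $H^L$ can be coupled so that their forms differ by at most $s\|f\|_2^2$ on functions vanishing outside $D$.
\end{proposition}

\begin{proof}
The translates of $D$ by $\lceil(1-3\vartheta)L\rceil\Z^d$ support a partition of unity at scale $\vartheta L$. The map $f\mapsto(\chi_jf)_j$ is an isometry. So \eqref{eq:IMS} and the min--max principle bound $N_\Lambda(E)$ by the sum of $N_{D_j}(E+s)$ over the translates $D_j$ that meet $\Lambda$. This gives the upper bound.

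The translates of $D$ by $L\Z^d$ are at distance at least $\vartheta L$ from each other. If $f$ is a sum of functions supported in them, the cross terms in $\cE(f)$ total at most $\|f\|_2^2\int_{|z|\ge\vartheta L}\nu\le s\|f\|_2^2$. For $\alpha=2$ they vanish. The min--max principle gives the lower bound. Doubling $C_\vartheta$ takes care of discontinuity points of $\ell_g$.

The same cross terms make up the difference between the energies on $\R^d$ and on $\cT_L$. Finally, for large $L$ the sites $i$ for which $\operatorname{supp}W_i$ meets $D$ are distinct modulo $L$. So the two potentials can be taken equal on $D$.
\end{proof}

\section{The asymptotics}\label{sec:asymp}

Here we state the estimates behind Theorem \ref{th:main}; their proofs follow in the next two sections. In Sections \ref{sec:asymp}--\ref{sec:HL} we assume $d<2\alpha$ and set
\begin{equation}\label{eq:eps}
\zeta=1-\frac d{2\alpha}>0,\qquad\eps(\mu)=g\mu^{-\zeta}=(e_g/\mu)^\zeta,\qquad L=\lceil e_g^{-1/\alpha}\rceil,\qquad H=H^L .
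\end{equation}
The number $\eps(\mu)$ is the effective strength of the disorder at the energy scale $\mu$. With this choice of $L$, the error in Proposition \ref{prop:fv} is $s=O(e_g)$.

\subsection{The band edge}

The landscape function on $\cT_L$ is
\begin{equation}\label{eq:FK}
u_\lambda(x)=\int_0^\infty\mathbf E_x\exp\Big(\lambda t-g\sum_iq_i\int_0^tW_i(Z_r)\dd r\Big)\dd t\in(0,\infty] .
\end{equation}
The next theorem says that it stays almost constant until $\lambda$ comes within $O(e_g)$ of a deterministic energy.

\begin{theorem}\label{th:edge}
There are constants $n\ge4$ and $\mu_0,\delta_*,c,C>0$ with the following property. For every small $g$ there are deterministic numbers $E_c$ and $\lambda_k,\mu_k$, $0\le k\le k_*$, such that
\[
\frac1{2n}\le\frac{\mu_{k+1}}{\mu_k}\le\frac2n,\qquad e_g\le\mu_{k_*}\le Ce_g .
\]
With $\eps_k=\eps(\mu_k)$ and $U_k=\mu_ku_{\lambda_k}$, they satisfy $\eps_k^{1/2}\le\delta_*\le1/2$ and
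\begin{align}
\Q\big[\|U_k-1\|_\infty>\delta\big]&\le\exp(-c\delta^2/\eps_k^2)\qquad\text{for }\eps_k^{1/2}\le\delta\le\delta_*,\label{eq:flat}\\
|\lambda_k+\mu_k-E_c|&\le C\eps_k^{1/2}\mu_k .\label{eq:Ec}
\end{align}
For $k=0$ the bound $\|U_0-1\|_\infty\le\eps_0^{1/2}$ holds surely.
\end{theorem}

\begin{corollary}\label{cor:edge}
\begin{itemize}
\item[(i)] $E_c=mg+o(g)$ as $g\to0$.
\item[(ii)] $\E\,N^L(E_c+\kappa)^p\le C_p(\kappa/e_g)^{pd/\alpha}$ for all $p\ge1$ and $\kappa\ge e_g$.
\item[(iii)] Part (1) of Theorem \ref{th:main} holds.
\end{itemize}
\end{corollary}

\subsection{The upper and lower bounds}

In the next two theorems the limits are taken along any sequence with
\begin{equation}\label{eq:regime}
g\to0,\qquad\kappa/e_g\to\infty,\qquad\kappa/g\to0 .
\end{equation}
We write $\eps=\eps(\kappa)$, so that $\eps^{-2}=\kappa^{2-d/\alpha}/g^2\to\infty$.

\begin{theorem}\label{th:upper}
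We have $\limsup\eps^2\ln\big(e_g^{-d/\alpha}\ell_g(E_c-\kappa)\big)\le-\gamma/\sigma^2$.
\end{theorem}

\begin{theorem}\label{th:lower}
We have $\liminf\eps^2\ln\big(e_g^{-d/\alpha}\ell_g(E_c-\kappa)\big)\ge-\gamma/\sigma^2$.
\end{theorem}

\subsection{The band tail}

\begin{proof}[Proof of Theorem \ref{th:main}]
Parts (1) and (2) are Corollary \ref{cor:edge} and Theorems \ref{th:upper} and \ref{th:lower}. By Lemma \ref{lem:J} below, $J$ is positive and continuous on $(0,m)$. Theorem \ref{th:deep} and $E_c\sim mg$ therefore give (3) along sequences with $\kappa/g\to y\in(0,m)$.

Part (2) holds along every sequence satisfying \eqref{eq:regime}. Hence, for each $\eta>0$, there is $\eta'>0$ such that the $o(1)$ in (2) is at most $\eta$ whenever $g\le\eta'$ and $e_g/\eta'\le\kappa\le\eta'g$. Take $\kappa=yg$ with a fixed $y\le\eta'$, let $g\to0$, and compare with the case just proved. This gives the first relation in \eqref{eq:ends}. Consequently (3) coincides with (2) when $\kappa/g\to0$. The general case follows by passing to subsequences.
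\end{proof}

\section{Proof of Theorem \ref{th:edge}}\label{sec:edge}

\subsection{The ground state transform}

Formula \eqref{eq:FK} makes sense for all $q\in\R^{L^d}$, and it shows that $u_\lambda(x)$ is a convex function of $q$. If $u_\lambda$ is bounded, then $\lambda<\inf\operatorname{spec}H$, as one sees by integrating against the nonnegative ground state. Conversely, if $\lambda<\inf\operatorname{spec}H$, then $G=(H-\lambda)^{-1}$ preserves positivity and $u_\lambda=G1$ is bounded. In this case $\|G\|_{\infty\to\infty}=\|u_\lambda\|_\infty$. The Neumann series then shows that $u_\lambda$ is differentiable in $q$, with
\begin{equation}\label{eq:deriv}
\partial_{q_i}u_\lambda=-gG(W_iu_\lambda).
\end{equation}

\begin{lemma}\label{lem:gst}
Let $\mu\ge e_g$, and suppose that $U=\mu u_\lambda$ satisfies $\|U-1\|_\infty\le\delta\le1/2$. Then $f\mapsto Uf$ is a bijection of $H^{\alpha/2}(\cT_L)$, and in the sense of forms
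\begin{equation}\label{eq:gst}
\langle Uf,(H-\lambda)Uf\rangle=\cE_U(f)+\mu\int Uf^2 .
\end{equation}
In particular $H-\lambda\ge\mu/(1+\delta)$. Moreover, $\|G\|_{2\to\infty}\le C\mu^{-\zeta}$.
\end{lemma}

\begin{proof}
The function $(T+1)U$ is bounded, and the stable density satisfies $\|\nabla p(t,\cdot)\|_1\le Ct^{-1/\alpha}$. Hence $U$ is H\"older continuous of some order greater than $\alpha/2$ if $\alpha<2$, and Lipschitz if $\alpha=2$. Therefore $U$ and $1/U$ are multipliers of $H^{\alpha/2}$.

For smooth $f$ we have $\cE(Uf)=\cE_U(f)+\cE(U,Uf^2)$. For $\alpha<2$ this is the integrated form of the identity
\[
(Uf-U'f')^2=UU'(f-f')^2+(U-U')(Uf^2-U'f'^2),
\]
and for $\alpha=2$ it is the product rule. Testing the equation $(H-\lambda)U=\mu$ with $Uf^2$ gives \eqref{eq:gst}. The identity extends to all $f$ by density.

Since ${\rm e}^{-t(H-\lambda)}U\le U$, the semigroup $\widetilde P_t=U^{-1}{\rm e}^{-t(H-\lambda)}U$ is sub-Markovian. It is symmetric on $L^2(U^2{\rm d}x)$. Its form is \eqref{eq:gst}, which is at least $c(\cE(f)+\mu\|f\|_2^2)$. Splitting the Fourier series at a frequency $r\ge1/L$ gives
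\[
\|f\|_2^2\le Cr^d\|f\|_1^2+r^{-\alpha}\cE(f).
\]
As $\mu\ge L^{-\alpha}$, we may take $r^\alpha=2(\cE(f)+\mu\|f\|_2^2)/\|f\|_2^2$. We obtain Nash's inequality
\[
\|f\|_2^{2+2\alpha/d}\le C\big(\cE(f)+\mu\|f\|_2^2\big)\|f\|_1^{2\alpha/d} .
\]
Nash's argument \cite{Na} and duality give $\|\widetilde P_t\|_{2\to\infty}\le Ct^{-d/(2\alpha)}$. Combining this with the lower bound on $H-\lambda$, we get
\[
\|{\rm e}^{-t(H-\lambda)}\|_{2\to\infty}\le Ct^{-d/(2\alpha)}{\rm e}^{-c\mu t}.
\]
Because $d<2\alpha$, the right-hand side is integrable in $t$. Its integral is $C\mu^{-\zeta}$.
\end{proof}

\subsection{Passing to the next scale}

The following lemma is deterministic. Its point is that the factor $n$ lost in (i) is not lost in (ii).

\begin{lemma}\label{lem:step}
For every $n\ge4$ there is $\theta>0$ with the following property. Let $\mu\ge ne_g$, and suppose that $U=\mu u_\lambda$ satisfies $\|U-1\|_\infty\le\delta\le1/(4n)$. Put $\lambda'=\lambda+(1-1/n)\mu$ and $U'=(\mu/n)u_{\lambda'}$. Then:
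\begin{itemize}
\item[(i)] $\|U'-1\|_\infty\le2n\delta$;
\item[(ii)] $|U'(x)-U'(y)|\le5\delta$ whenever $|x-y|\le\theta\mu^{-1/\alpha}$;
\item[(iii)] $|\nabla_qU'(x)|\le C\eps(\mu/n)$ for every $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $a=(1-1/n)\mu$. Then $u_{\lambda'}=\sum_{j\ge0}a^jG^{j+1}1$, and $(1-\delta)/\mu\le G1\le(1+\delta)/\mu$. Since $G$ preserves positivity, summing the geometric series gives
\[
\frac{1-\delta}{1+(n-1)\delta}\le U'\le\frac{1+\delta}{1-(n-1)\delta} .
\]
This proves (i).

Let $f=U'/U$, so that $\|f-1\|_\infty\le6n\delta$ and $\|f\|_\infty\le2$. We have $(H-\lambda)U'=\mu/n+aU'$. Test this equation with $U\varphi$ and use the polarized form of \eqref{eq:gst}. We get
\[
\cE_U(f,\varphi)=\int F\varphi,\qquad F=\frac\mu nU+aUU'-\mu U' .
\]
The expression $F$ vanishes when $U=U'=1$, so $\|F\|_\infty\le Cn\delta\mu$. Lemma \ref{lem:holder} with $t=\tau/\mu$ gives, for $|x-y|\le\theta\mu^{-1/\alpha}$,
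\[
|f(x)-f(y)|\le Cn\delta\big((\theta\tau^{-1/\alpha})^\beta+\tau\big).
\]
Choose $\tau$ and then $\theta$ so small that this is at most $\delta/2$. Then
\[
|U'(x)-U'(y)|\le2|U(x)-U(y)|+2|f(x)-f(y)|\le5\delta,
\]
which is (ii).

By (i), Lemma \ref{lem:gst} applies to $\lambda'$ and $\mu/n$. By \eqref{eq:deriv} and \eqref{eq:bessel}, the derivative of $U'(x)$ in the direction of any unit vector is at most
\[
Cg\|(H-\lambda')^{-1}\|_{2\to\infty}\|U'\|_\infty\le Cg(\mu/n)^{-\zeta}.
\]
This is (iii).
\end{proof}

\subsection{The induction}

Fix $n\ge4$ with $(n/2)^\zeta\ge400$, and put $\delta_*=1/(4n)$. Let $\theta$ be given by Lemma \ref{lem:step}. Fix $\mu_0>0$ with $\theta\mu_0^{-1/\alpha}\ge\sqrt d$, and put $\lambda_0=-\mu_0$. By \eqref{eq:FK}, $\mu_0/(\mu_0+Cg)\le U_0\le1$. Since $\eps_0\asymp g$, we have $\|U_0-1\|_\infty\le\eps_0^{1/2}$ for small $g$.

The constant $c$ in \eqref{eq:flat} and a small constant $\eps_*$ will be chosen below, in this order. Suppose that \eqref{eq:flat} holds for $k$ and that $\eps_k\le\eps_*$. Define
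\begin{equation}\label{eq:recursion}
\lambda_{k+1}=\lambda_k+(1-1/n)\mu_k,\qquad1/\mu_{k+1}=\text{a median of }u_{\lambda_{k+1}}(0).
\end{equation}
If $\eps_*$ is small, then $\mu_k\ge ne_g$ and $\eps_k^{1/2}\le\delta_*$, and the event $\|U_k-1\|_\infty\le\eps_k^{1/2}$ has probability at least $3/4$. Lemma \ref{lem:step}(i) then gives
\begin{equation}\label{eq:ratio}
\Big|\frac{\mu_k}{n\mu_{k+1}}-1\Big|\le2n\eps_k^{1/2}\le\frac12 .
\end{equation}
This yields the stated bounds on $\mu_{k+1}/\mu_k$. Hence $400\eps_k\le\eps_{k+1}\le2n\eps_*$.

Let $\eps_{k+1}^{1/2}\le\delta\le\delta_*$, and put $\Omega=\{\|U_k-1\|_\infty\le\delta/20\}$. Since $\delta/20\ge\eps_k^{1/2}$, the induction hypothesis gives
\[
\Q[\Omega^c]\le\exp\big(-c\delta^2/(400\eps_k^2)\big)\le\exp\big(-400c\,\delta^2/\eps_{k+1}^2\big),
\]
and also $\Q[\Omega]\ge3/4$. The function $U_{k+1}$ equals the function $U'$ of Lemma \ref{lem:step} multiplied by a deterministic factor which is at most $2$. So on $\Omega$ it varies by at most $\delta/2$ over distances up to $r=\theta\mu_k^{-1/\alpha}$, and $|\nabla_qU_{k+1}(x)|\le C\eps_{k+1}$.

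Since $r\ge\sqrt d$, there is an $r$-dense set of \emph{lattice} points in $\cT_L$ with at most $CL^d\mu_k^{d/\alpha}\le C\eps_{k+1}^{-d/(\alpha\zeta)}$ elements. At each of them $U_{k+1}(x)$ has median $1$, by \eqref{eq:recursion} and stationarity. Lemma \ref{lem:tal} with $t=\delta/2$ and a union bound give
\[
\Q\big[\|U_{k+1}-1\|_\infty>\delta\big]\le\exp\Big(-\frac{400c\,\delta^2}{\eps_{k+1}^2}\Big)+C\eps_{k+1}^{-d/(\alpha\zeta)}\exp\Big(-\frac{c_1\delta^2}{\eps_{k+1}^2}\Big).
\]
Here $c_1$ and $C$ do not depend on $c$ or $\eps_*$. Take $c=c_1/2$. Since $\delta^2/\eps_{k+1}^2\ge1/\eps_{k+1}$, the right-hand side is at most $\exp(-c\delta^2/\eps_{k+1}^2)$ once $\eps_*$ is small enough. This proves \eqref{eq:flat} for $k+1$.

We stop at the first $k_*$ with $\eps_{k_*}>\eps_*$, and we put $E_c=\lambda_{k_*}+\mu_{k_*}$. Then $\eps_*<\eps_{k_*}\le2n\eps_*$. For small $\eps_*$ this gives $e_g\le\mu_{k_*}\le Ce_g$ and $\eps_{k_*}^{1/2}\le\delta_*$. By \eqref{eq:recursion} and \eqref{eq:ratio},
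\[
|(\lambda_{k+1}+\mu_{k+1})-(\lambda_k+\mu_k)|=|\mu_{k+1}-\mu_k/n|\le4\eps_k^{1/2}\mu_k=4e_g^{\zeta/2}\mu_k^{1-\zeta/2}.
\]
These bounds decrease geometrically in $k$, and summing them gives \eqref{eq:Ec}. \hfill$\Box$

\subsection{Proof of Corollary \ref{cor:edge}}

(i) Choose $k$ with $\mu_k\asymp g$. Then $\eps_k\asymp g^{d/(2\alpha)}\to0$. With probability tending to one, $U_k=1+o(1)$ uniformly and the average of the $q_i$ is $m+o(1)$. Average the equation $(H-\lambda_k)U_k=\mu_k$ over the torus. The term $TU_k$ has mean zero, so
\[
g(m+o(1))-\lambda_k(1+o(1))=\mu_k.
\]
Thus $\lambda_k+\mu_k=mg+o(g)$, and \eqref{eq:Ec} completes the proof.

(ii) Let $j$ be the largest index with $\|U_j-1\|_\infty\le\delta_*$. It exists because $j=0$ qualifies. By \eqref{eq:gst}, \eqref{eq:Ec} and the min--max principle, $N^L(E_c+\kappa)$ is at most the number of eigenvalues of $T$ below $C(\kappa+\mu_j)$. Hence
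\[
N^L(E_c+\kappa)\le C(\kappa/e_g)^{d/\alpha}\eps_j^{-d/(\alpha\zeta)} .
\]
For $k<k_*$, \eqref{eq:flat} gives $\Q[j=k]\le\exp(-c\delta_*^2/\eps_{k+1}^2)$. The $\eps_k$ grow geometrically and $\eps_{k_*}\asymp1$. So all moments of $1/\eps_j$ are bounded uniformly in $g$.

(iii) Choose $k$ with $\mu_k\asymp(\kappa e_g)^{1/2}$, so that $\eps_k\to0$ and $\mu_k=o(\kappa)$. With probability tending to one, $U_k=1+o(1)$ uniformly. By \eqref{eq:gst} and \eqref{eq:Ec}, the Rayleigh quotient of $H-E_c$ at $U_kf$ is then $(1+o(1))\cE(f)/\|f\|_2^2+o(\kappa)$.

We have $|D|\kappa^{d/\alpha}\to\infty$. Weyl's law for the Dirichlet problem for $T$ in a cube \cite{BG} and the coupling in Proposition \ref{prop:fv} therefore give
\[
\frac{N_D(E_c+\kappa\pm s)}{|D|\kappa^{d/\alpha}}\longrightarrow\frac{\omega_d}{(2\pi)^d}\qquad\text{in probability}.
\]
By (ii) the expectations converge too. Apply \eqref{eq:fv} and let $\vartheta\to0$. \hfill$\Box$

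\section{Proofs of Theorems \ref{th:upper} and \ref{th:lower}}\label{sec:HL}

Throughout this section we assume \eqref{eq:regime}, and we use Proposition \ref{prop:fv} with $\vartheta=1/10$. Note that $s=o(\kappa)$. Put $h=\kappa^{1/\alpha}$. Then
\[
\eps=(g/\kappa)h^{d/2},\qquad hL\asymp\eps^{-1/(\alpha\zeta)}\to\infty .
\]

\subsection{Linearization of the effective potential}

For a ball $B$ centred at the origin, let
\[
\cK_B=\{f\in H^{\alpha/2}(\R^d):\ \operatorname{supp}f\subset B,\ \cE(f)+\|f\|_2^2\le1\}.
\]
For $f\in\cK_B$ and a lattice point $a$, let $f_a(x)=h^{d/2}f(h(x-a))$, regarded as a function on $\cT_L$. Then $\|f_a\|_2=\|f\|_2$ and $\cE(f_a)=\kappa\,\cE(f)+o(\kappa)\|f\|_2^2$. Define
\[
X_a(f)=\sum_ib_i(q_i-m),\qquad b_i=\frac g\kappa\int W_if_a^2 .
\]
By \eqref{eq:bessel} and Sobolev's inequality, $\sum b_i^2\le C\eps^2$ uniformly on $\cK_B$.

If $f\ne0$ is smooth, then Riemann sums give $\sum b_i^2\sim\eps^2\|f\|_4^4$. Also $\max b_i/\eps^2\le C_f\kappa/g\to0$. A second order expansion of each factor yields, for all $t\in\R$,
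\[
\eps^2\ln\E\exp(tX_a(f)/\eps^2)\longrightarrow t^2\sigma^2\|f\|_4^4/2 .
\]
By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ},
\begin{equation}\label{eq:MD}
\eps^2\ln\Q[X_a(f)\le-r]\longrightarrow-\frac{r^2}{2\sigma^2\|f\|_4^4},\qquad r>0 .
\end{equation}

Given a constant $A\ge1$, choose $k$ with $A\kappa\le\mu_k\le2nA\kappa$. This is possible for all late terms of the sequence. Write $\mu=\mu_k$, $\lambda=\lambda_k$, $U=U_k$ and
\[
\cW=\mu U(1-U),\qquad Y_a(f)=\frac1\kappa\int\cW f_a^2 .
\]
We have $\eps_k\le A^{-\zeta}\eps\to0$, so $\lambda+\mu=E_c+o(\kappa)$ by \eqref{eq:Ec}. Thus, when $\|U-1\|_\infty\le1/2$, identity \eqref{eq:gst} reads
\begin{equation}\label{eq:eff}
\langle U\varphi,(H-E_c)U\varphi\rangle=\cE_U(\varphi)+\int\cW\varphi^2+o(\kappa)\|\varphi\|_2^2 .
\end{equation}
The next lemma replaces the effective potential $\cW$ by the centred random potential.

\begin{lemma}\label{lem:lin}
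Given $B$ and $M,\eta>0$, there are $A\ge1$ and $0<\delta\le\min(\eta,\delta_*)$ with the following property. Put $\Omega=\{\|U-1\|_\infty\le\delta\}$. For all late terms of the sequence, all $f\in\cK_B$ and all $a$,
\[
\Q[\Omega^c]\le{\rm e}^{-M/\eps^2},\qquad\Q\big[\Omega,\ |Y_a(f)-X_a(f)|>\eta\big]\le{\rm e}^{-M/\eps^2}.
\]
\end{lemma}

\begin{proof}
For $p=1,2$ put
\[
F_p=\frac\mu\kappa\int(U^p-1)f_a^2+pX_a(f).
\]
Since $U$ is positive and convex in $q$, both $F_1$ and $F_2$ are convex. Moreover, $Y_a(f)-X_a(f)=F_1-F_2$. By \eqref{eq:deriv} and the symmetry of $G=(H-\lambda)^{-1}$,
\begin{equation}\label{eq:gradF}
\partial_{q_i}F_p=-\frac{pg}\kappa\int W_i\Big(U\,\mu G\big(U^{p-1}f_a^2\big)-f_a^2\Big).
\end{equation}
We show that the function in the large parentheses is small in $L^2$.

The set $\{f^2:f\in\cK_B\}$ is precompact in $L^2$. So, given $\rho>0$, mollification provides for each $f$ a function $w$ supported in $2B$ such that
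\[
\|f^2-w\|_2\le\rho,\qquad\|w\|_2\le C,\qquad\cE(w)\le C_\rho.
\]
Put $\tilde w(x)=h^dw(h(x-a))$. Then
\[
\|f_a^2-\tilde w\|_2\le\rho h^{d/2},\qquad\|\tilde w\|_2\le Ch^{d/2},\qquad\cE(\tilde w)\le C_\rho'\,\kappa h^d .
\]
On $\Omega$ the operator $S=(1+\delta)(H-\lambda)/\mu$ satisfies $S\ge1$, by Lemma \ref{lem:gst}. For $t\ge1$ we have $(1-1/t)^2\le t-1$. Hence, with $\psi=U\tilde w$, the spectral theorem and \eqref{eq:gst} give
\begin{align*}
\|S^{-1}\psi-\psi\|_2^2\le\langle\psi,(S-1)\psi\rangle
&=\frac{1+\delta}\mu\,\cE_U(\tilde w)+\int(1+\delta-U)U\tilde w^2\\
&\le Ch^d\big(C_\rho'/A+\delta\big).
\end{align*}
Now $\mu G=(1+\delta)S^{-1}$ and $\|S^{-1}\|\le1$. Also, both $f_a^2$ and $Uf_a^2$ are within $C(\rho+\delta)h^{d/2}$ of $\psi$ in $L^2$. It follows from \eqref{eq:gradF} and \eqref{eq:bessel} that on $\Omega$
\[
|\nabla F_p|\le\tau\eps,\qquad\tau=C\big(\rho+\delta^{1/2}+(C_\rho'/A)^{1/2}\big),
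\]
where $C$ does not depend on $\rho$, $\delta$ or $A$.

Choose $\rho$ and $\delta$ small, and then $A$ large, so that $\eta^2/\tau^2$ and $\delta^2A^{2\zeta}$ are both sufficiently large multiples of $M$. The bound on $\Q[\Omega^c]$ follows from \eqref{eq:flat}. For this fixed $A$, the ratio $\mu/\kappa$ is bounded, while $\|U-1\|_\infty\to0$ and $X_a(f)\to0$ in probability. So the medians of $F_p$ tend to zero, uniformly in $f$ and $a$. Lemma \ref{lem:tal} with $t=\eta/4$ gives the second bound.
\end{proof}

\subsection{The upper bound}

Fix $\eta\in(0,1/10)$ and $M>\gamma/\sigma^2$. Choose $R$ so large that the constant $CR^{-\alpha}$ in \eqref{eq:IMS} is at most $\eta$. On $\cT_L$ take a partition of unity at scale $R/h$ with at most $C(hL)^d$ members. We can arrange that each member is supported in $a+(2h)^{-1}B$ for some lattice point $a$, where the ball $B$ depends only on $R$. Let $A$, $\delta$ and $\Omega$ be given by Lemma \ref{lem:lin}.

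Let $\mathcal B$ be the event $N_D(E_c-\kappa+s)\ge1$. On $\mathcal B\cap\Omega$, Proposition \ref{prop:fv} and \eqref{eq:eff} give a function $\varphi\ne0$ on the torus with
\[
(1-\eta)^2\big(\cE(\varphi)+(1-o(1))\kappa\|\varphi\|_2^2\big)+\int\cW\varphi^2\le0 .
\]
By \eqref{eq:IMS}, some nonzero piece $\chi_j\varphi$ satisfies the same inequality with $1-2\eta$ in place of $1-o(1)$. Rescale this piece and normalize it by $\cE(f)+\|f\|_2^2=1$. We obtain $f\in\cK_B$, supported in $B/2$, and a centre $a$ such that
\[
Y_a(f)\le-(1-5\eta).
\]

On $\Omega$ we have $|\cW|\le2nA\kappa$. Hence $|Y_a(f)-Y_a(f')|\le4nA\|f-f'\|_2$ on $\cK_B$. By compactness and mollification, there is a fixed finite family of smooth functions in $\cK_B$ such that one of its members $f'$ satisfies $Y_a(f')\le-(1-6\eta)$. Then either $X_a(f')\le-(1-7\eta)$ or $|Y_a(f')-X_a(f')|>\eta$.

By \eqref{eq:gamma}, $\|f'\|_4^4\le1/(2\gamma)$. The number of pairs $(a,f')$ is bounded by a power of $1/\eps$. So \eqref{eq:MD} and Lemma \ref{lem:lin} give
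\[
\limsup\eps^2\ln\Q[\mathcal B]\le-(1-7\eta)^2\gamma/\sigma^2 .
\]
Finally, \eqref{eq:fv}, H\"older's inequality and Corollary \ref{cor:edge}(ii) give
\[
e_g^{-d/\alpha}\ell_g(E_c-\kappa)\le C\,\E\big[N^L(E_c)\mathbf 1_{\mathcal B}\big]\le C_p\,\Q[\mathcal B]^{1-1/p}.
\]
Let $p\to\infty$ and $\eta\to0$. This proves Theorem \ref{th:upper}. \hfill$\Box$

\subsection{The lower bound}

Fix $\eta\in(0,1/10)$. Choose $f\in C_c^\infty(\R^d)$ with $\cE(f)+\|f\|_2^2=1$ and $1/(2\|f\|_4^4)\le\gamma+\eta$. Apply Lemma \ref{lem:lin} with a ball $B\supset\operatorname{supp}f$ and with $M>(1+5\eta)^2(\gamma+\eta)/\sigma^2$. Choose $a$ so that $f_a$ is supported in $D$. Consider the event
\[
\Omega\cap\{|Y_a(f)-X_a(f)|\le\eta\}\cap\{X_a(f)\le-1-5\eta\}.
\]
By \eqref{eq:MD} and Lemma \ref{lem:lin}, its probability is at least
\[
\exp\Big(-\frac{(1+5\eta)^2(\gamma+\eta)+o(1)}{\sigma^2\eps^2}\Big).
\]
On this event, \eqref{eq:eff} gives
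\[
\langle Uf_a,(H-E_c+\kappa)Uf_a\rangle\le\kappa\big((1+\eta)^2-1-4\eta+o(1)\big)\le-\eta\kappa/2 .
\]
Since $\|Uf_a\|_2\le2$ and $s=o(\kappa)$, it follows that $N_D(E_c-\kappa-s)\ge1$. The lower bound in \eqref{eq:fv} and the limit $\eta\to0$ prove Theorem \ref{th:lower}. \hfill$\Box$

\section{Proof of Theorem \ref{th:deep}}\label{sec:deep}

In this section $d$ and $\alpha$ are arbitrary, and nothing from Sections \ref{sec:asymp}--\ref{sec:HL} is used.

\subsection{The rate function}

The function $I$ is convex and nonincreasing. It is finite on $(0,\infty)$ and vanishes on $[m,\infty)$. Also $I(0+)=I(0)=\ln(1/p_0)$, and $I(t)\ge2(m-t)^2$ on $[0,m]$ by Hoeffding's lemma. If $\Ent(\pi)$ denotes the entropy of a probability measure $\pi$ relative to the law of $q$, then
\[
I(t)=\inf\Big\{\Ent(\pi):\int q\dd\pi\le t\Big\}.
\]
Substituting $v(y)=x\,u(x^{1/\alpha}y)$ in \eqref{eq:J} gives
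\begin{equation}\label{eq:j}
j_x(b):=\inf\Big\{\int I(xu):\ u\ge0\text{ bounded},\ \lambda_1(u)\le b\Big\}=x^{d/\alpha}J(bx).
\end{equation}
Thus $g^{-d/\alpha}J(bx)=E^{-d/\alpha}j_x(b)$ when $x=E/g$. Uniformity as $x\to0$ will come from the following lemma.

\begin{lemma}\label{lem:reg}
For every $\rho\in(0,1)$ there is $A$ with the following property. Let $u\ge0$ be bounded, with $\lambda_1(u)\le2$. Then there are a centred ball $B$ of radius at most $A$, a function $\tilde u:B\to[0,A]$, and a function $f$ supported in $(1-1/A)B$ with $\|f\|_2=1$, such that
\[
\cE(f)+\int\tilde uf^2\le\lambda_1(u)+\rho,\qquad\int_BF(\tilde u)\le(1+\rho)\int_{\R^d}F(u)
\]
for every Borel function $F\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:IMS} there is a normalized $\psi\ge0$, supported in a cube $\Lambda$ whose side depends only on $\rho$, with $\cE(\psi)+\int u\psi^2\le\lambda_1(u)+\rho/2$. Let $\psi^*$ be its symmetric decreasing rearrangement. Let $u_*$ be the symmetric increasing rearrangement of $u|_\Lambda$, defined on the ball of volume $|\Lambda|$. The P\'olya--Szeg\H o inequality \cite{AL} and the Hardy--Littlewood inequality give
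\[
\cE(\psi^*)\le\cE(\psi),\qquad\int u_*(\psi^*)^2\le\int u\psi^2.
\]

Define $t$ by $(1+2t)^d=1+\rho$. For small $\delta>0$ choose $r$ with $\int_{|y|>r}(\psi^*)^2=\delta$. By monotonicity, $u_*\le3/\delta$ on $B(0,r)$. Let $b$ be the value of $\psi^*$ at radius $(1+t)r$. Then $b^2|B(0,r)|\big((1+t)^d-1\big)\le\delta$. So $f_0=(\psi^*-b)_+$ is supported in the ball of radius $(1+t)r$, and it satisfies
\[
\|\psi^*-f_0\|_2^2\le C\delta/t,\qquad\cE(f_0)\le\cE(\psi^*).
\]
Put $B=B(0,(1+2t)r)$ and $\tilde u(y)=u_*(y/(1+2t))$. Then $\tilde u\le u_*$ on the support of $f_0$. The first inequality follows for $f=f_0/\|f_0\|_2$ if $\delta$ is small. The second follows from equimeasurability.
\end{proof}

Extending $\tilde u$ by the value $m/x$ outside $B$ costs nothing. Hence
\begin{equation}\label{eq:ext}
j_x\big(\lambda_1(u)+\rho\big)\le\int_BI(x\tilde u).
\end{equation}

\begin{lemma}\label{lem:J}
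\begin{itemize}
\item[(i)] If $b\le2$ and $bx\le(1-\eta)m$, then $j_x(b)\ge c_\eta>0$.
\item[(ii)] The function $J$ is finite, positive and continuous on $(0,m)$.
\item[(iii)] If $p_0>0$, the second relation in \eqref{eq:ends} holds.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\lambda_1(u)\le b$, and put $\Gamma=\{xu<(1-\eta/2)m\}$. A normalized function $f$ that nearly attains $\lambda_1(u)$ has $\cE(f)\le3$ and $\int_\Gamma f^2\ge c_\eta$. Sobolev's inequality gives $|\Gamma|\ge c_\eta$. On $\Gamma$ we have $I(xu)\ge\eta^2m^2/2$.

(ii) Positivity follows from (i). Finiteness is seen by taking $v=x/2$ on a large ball and $v=m$ elsewhere. For continuity, let $x$ range over a compact subinterval of $(0,m)$. Let $v$ be nearly optimal for $J(x)$; we may assume $v\le m$. Since $I(v)\ge2(m-v)^2$, the function $m-v$ is bounded in $L^r$ for all $r\ge2$.

A normalized $f$ that nearly attains $\lambda_1(v)$ has $\int(m-v)f^2\ge c$. For large $r$, the H\"older and Gagliardo--Nirenberg inequalities bound this integral by $C\cE(f)^{d/(\alpha r)}$. So $\cE(f)\ge c$. Dilating $v$ and $f$ by the factor $1+t$ now gives $J(x-ct)\le(1+t)^dJ(x)$ for small $t$. As $J$ is monotone, it is continuous.

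(iii) Take $u=0$ on the ball $B_1$ with principal eigenvalue $1$, and $u=m/x$ elsewhere. This gives $j_x(1)\le I(0)|B_1|$. Conversely, if $\lambda_1(u)\le1$, then the ball in Lemma \ref{lem:reg} has volume at least $|B_{1+\rho}|$. Hence $(1+\rho)j_x(1)\ge I(Ax)|B_{1+\rho}|$. Let $x\to0$ and then $\rho\to0$, and use \eqref{eq:j}.
\end{proof}

\subsection{Truncation and averaging}

Fix $\eta$ as in the theorem. Let $\rho$ be small compared with $\eta$, and let $A$ be given by Lemma \ref{lem:reg}. Put $\rho'=\rho/|B(0,A)|$. For a large constant $A'$, put $a=A'x$ and define
\begin{align*}
I_-(t)&=\inf\Big\{\Ent(\pi):\int\min(q,a)\dd\pi\le t\Big\},\\
I_+(t)&=\inf\Big\{\Ent(\pi):\pi([0,a])=1,\ \int q\dd\pi\le t\Big\}.
\end{align*}
Thus $I_-$ is the function \eqref{eq:I} for the variable $\min(q,a)$. We claim that $A'$ can be chosen, independently of $x$, so that
\begin{equation}\label{eq:trunc}
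I_-(t)\le I(t)\le I_+(t)\le(1+\rho)I_-(t)+\rho',\qquad0\le t\le Ax .
\end{equation}
Only the last inequality needs proof. Let $\pi$ be admissible for $I_-(t)$. Then $p:=\pi(q>a)\le A/A'$, and the conditioned measure $\pi'=\pi(\,\cdot\mid q\le a)$ has mean at most $t$. Moreover,
\[
\Ent(\pi)\ge(1-p)\Ent(\pi')+p\ln p+(1-p)\ln(1-p).
\]
This gives the claim for large $A'$.

Now put $h=E^{1/\alpha}$, and measure lengths in units of $1/h$ and energies in units of $E$. The operator $H_g$ becomes
\[
T+\sum_i(q_i/x)W(y/h-i).
\]
We use Proposition \ref{prop:fv} with $\vartheta=1/10$ and $L=\lceil K/h\rceil$. The constant $K$ is so large that $s\le\rho E$ and $hD$ contains a ball of radius $2A$. Let $\cK$ be the set of normalized $f$ supported in $hD$ with $\cE(f)\le3$. The corresponding functions $f^2$ lie in a compact subset of $L^1$ that does not depend on $E$.

Divide space into blocks, each a cube consisting of $\lceil r/h\rceil^d$ cells $h(i+[0,1)^d)$. If $r$ is small enough, and then $h$ is small enough, the following holds. Let $p_i\in[0,A']$, and let $\bar p:\R^d\to[0,A']$ have the same average as the $p_i$ on every block. Then
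\begin{equation}\label{eq:avg}
\Big|\int\Big(\sum_ip_iW(y/h-i)-\bar p(y)\Big)f(y)^2\dd y\Big|\le\rho,\qquad f\in\cK .
\end{equation}
For a fixed continuous function in place of $f^2$, this follows from $\int W=1$ and uniform continuity. A finite net in $L^1$ gives the general case.

\subsection{The upper bound}

Let $p_i=\min(q_i,a)/x$. On each block that meets $hD$, let $u$ be the average of the $p_i$ over that block. Elsewhere let $u=A'$, so that $I_-(xu)=0$ there.

Suppose that $N_D(E+s)\ge1$. Since $W\ge0$, truncation lowers the potential, and \eqref{eq:avg} gives $\lambda_1(u)\le1+2\rho$. Then \eqref{eq:ext}, \eqref{eq:trunc} and Lemma \ref{lem:reg} give
\[
j_x(1+\eta)\le\int_BI(x\tilde u)\le(1+\rho)^2\int I_-(xu)+\rho .
\]
By Lemma \ref{lem:J}(i), this implies $\int I_-(xu)\ge(1-C_\eta\rho)j_x(1+\eta)$.

The quantity $h^{-d}\int I_-(xu)$ is a sum of a bounded number of independent terms $\xi$, one for each block. By Chernoff's bound each term satisfies $\Q[\xi\ge t]\le{\rm e}^{-t}$. Hence $\E\,{\rm e}^{(1-\rho)\xi}\le1/\rho$, and
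\[
\Q[N_D(E+s)\ge1]\le C\exp\big(-(1-C_\eta\rho)h^{-d}j_x(1+\eta)\big).
\]
Since the potential is nonnegative, $N_D(E+s)\le CK^d$ surely. By Lemma \ref{lem:J}(i), the constant factors are absorbed in the exponent once $E$ is small. The upper bound follows from \eqref{eq:fv} and \eqref{eq:j}.

\subsection{The lower bound}

Choose $u$ with $\lambda_1(u)\le1-\eta$ and $\int I(xu)\le(1+\rho)j_x(1-\eta)$. Take $B$, $\tilde u$ and $f$ from Lemma \ref{lem:reg}, translated so that $B\subset hD$. Since $\cE(f)\le3$, the radius of $B$ is bounded below. So for small $h$, every site that affects the potential on $\operatorname{supp}f$ has its cell inside $B$.

For each cell contained in $B$, let $t_i$ be the average of $x\tilde u$ over that cell. By \eqref{eq:trunc} there is a law $\pi_i$ on $[0,a]$ with mean at most $t_i$ and
\[
\Ent(\pi_i)\le(1+\rho)I(t_i)+2\rho'.
\]
Let $\Q'$ be the product measure with these marginals, leaving the other sites unchanged. By Jensen's inequality, its entropy relative to $\Q$ satisfies
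\[
\Ent(\Q'|\Q)\le h^{-d}\big((1+\rho)^3j_x(1-\eta)+2\rho\big).
\]

Under $\Q'$, the potential energy of $f$ has mean at most $\int\tilde uf^2+\rho$, by \eqref{eq:avg}. Its variance is at most $CA'^2\max_i\int W(y/h-i)f^2\dd y$. This tends to zero with $h$, uniformly in $f\in\cK$, by uniform integrability. Hence the event $\mathcal B=\{N_D(E-s)\ge1\}$ has $\Q'[\mathcal B]\to1$ as $E\to0$, uniformly in $x$.

The entropy inequality
\[
\ln\Q[\mathcal B]\ge-\frac{\Ent(\Q'|\Q)+\ln2}{\Q'[\mathcal B]}
\]
and \eqref{eq:fv} now give the lower bound. The terms $\ln2$, $d\ln L$ and $2\rho h^{-d}$ are absorbed by Lemma \ref{lem:J}(i). This completes the proof of Theorem \ref{th:deep}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AL} F.~J. Almgren, E.~H. Lieb, \emph{Symmetric decreasing rearrangement is sometimes continuous}, J. Amer. Math. Soc. 2 (1989).

\bibitem{ADFJM} D.~N. Arnold, G. David, M. Filoche, D. Jerison, S. Mayboroda, \emph{Localization of eigenfunctions via an effective potential}, Comm. Partial Differential Equations 44 (2019).

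\bibitem{Ar} D.~G. Aronson, \emph{Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc. 73 (1967).

\bibitem{BCR} R. Bass, X. Chen, J. Rosen, \emph{Large deviations for renormalized self-intersection local times of stable processes}, Ann. Probab. 33 (2005).

\bibitem{BK} M. Biskup, W. K\"onig, \emph{Long-time tails in the parabolic Anderson model with bounded potential}, Ann. Probab. 29 (2001).

\bibitem{BG} R.~M. Blumenthal, R.~K. Getoor, \emph{The asymptotic distribution of the eigenvalues for a class of Markov operators}, Pacific J. Math. 9 (1959).

\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{CK} Z.-Q. Chen, T. Kumagai, \emph{Heat kernel estimates for stable-like processes on $d$-sets}, Stochastic Process. Appl. 108 (2003).

\bibitem{CZ} K. Chouk, W. van Zuijlen, \emph{Asymptotics of the eigenvalues of the Anderson Hamiltonian with white noise potential in two dimensions}, Ann. Probab. 49 (2021).

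\bibitem{DFM} G. David, M. Filoche, S. Mayboroda, \emph{The landscape law for the integrated density of states}, Adv. Math. 390 (2021).

\bibitem{DZ} A. Dembo, O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{DV} M.~D. Donsker, S.~R.~S. Varadhan, \emph{Asymptotics for the Wiener sausage}, Comm. Pure Appl. Math. 28 (1975).

\bibitem{El} A. Elgart, \emph{Lifshitz tails and localization in the three-dimensional Anderson model}, Duke Math. J. 146 (2009).

\bibitem{FMM} L. Ferdinand, S. Mackowiak, A. Minguella, \emph{Stochastic PDE construction of some non-local or non-translation-invariant Anderson operators in the full subcritical regime}, arXiv:2610.05391.

\bibitem{FM} M. Filoche, S. Mayboroda, \emph{Universal mechanism for Anderson and weak localization}, Proc. Natl. Acad. Sci. USA 109 (2012).

\bibitem{FLS} R.~L. Frank, E. Lenzmann, L. Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. 69 (2016).

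\bibitem{FLiS} R.~L. Frank, E.~H. Lieb, R. Seiringer, \emph{Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators}, J. Amer. Math. Soc. 21 (2008).

\bibitem{FN} M. Fukushima, S. Nakao, \emph{On spectra of the Schr\"odinger operator with a white Gaussian noise potential}, Z. Wahrsch. Verw. Gebiete 37 (1977).

\bibitem{GR} M. Gebert, C. Rojas-Molina, \emph{Lifshitz tails for the fractional Anderson model}, J. Stat. Phys. 179 (2020).

\bibitem{HL} B.~I. Halperin, M. Lax, \emph{Impurity-band tails in the high-density limit. I}, Phys. Rev. 148 (1966).

\bibitem{HsL} Y.-S. Hsu, C. Labb\'e, \emph{Asymptotic of the smallest eigenvalues of the continuous Anderson Hamiltonian in $d\le3$}, Stoch. Partial Differ. Equ. Anal. Comput. 11 (2023).

\bibitem{KP1} K. Kaleta, K. Pietruska-Pa{\l}uba, \emph{Lifschitz tail for alloy-type models driven by the fractional Laplacian}, arXiv:1906.03419.

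\bibitem{KP2} K. Kaleta, K. Pietruska-Pa{\l}uba, \emph{Lifshitz tail for continuous Anderson models driven by L\'evy operators}, arXiv:1910.01153.

\bibitem{KM} W. Kirsch, B. Metzger, \emph{The integrated density of states for random Schr\"odinger operators}, arXiv:math-ph/0608066.

\bibitem{KS} W. Kirsch, B. Simon, \emph{Lifshitz tails for periodic plus random potentials}, J. Stat. Phys. 42 (1986).

\bibitem{Kl1} F. Klopp, \emph{Weak disorder localization and Lifshitz tails}, Comm. Math. Phys. 232 (2002).

\bibitem{Kl2} F. Klopp, \emph{Weak disorder localization and Lifshitz tails: continuous Hamiltonians}, Ann. Henri Poincar\'e 3 (2002).

\bibitem{LGP} I.~M. Lifshits, S.~A. Gredeskul, L.~A. Pastur, \emph{Introduction to the Theory of Disordered Systems}, Wiley, 1988.

\bibitem{LOTT} P. Linares, F. Otto, M. Tempelmayr, P. Tsatsoulis, \emph{A diagram-free approach to the stochastic estimates in regularity structures}, Invent. Math. 237 (2024).

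\bibitem{Ma} T. Matsuda, \emph{Integrated density of states of the Anderson Hamiltonian with two-dimensional white noise}, Stochastic Process. Appl. 153 (2022).

\bibitem{MZ} T. Matsuda, W. van Zuijlen, \emph{Anderson Hamiltonians with singular potentials}, arXiv:2211.01199.

\bibitem{MW} F. Merkl, M.~V. W\"uthrich, \emph{Annealed survival asymptotics for Brownian motion in a scaled Poissonian potential}, Stochastic Process. Appl. 96 (2001).

\bibitem{Na} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958).

\bibitem{Ta} M. Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. 81 (1995).

\bibitem{ZL} J. Zittartz, J.~S. Langer, \emph{Theory of bound states in a random potential}, Phys. Rev. 148 (1966).

\end{thebibliography}

\end{document}
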